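\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathrm T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Xs}{X^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}

\title{Nonconvex Robust Low-Rank Matrix Recovery from Small Initialization with Nearly Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subgradient method (SubGM) on a factored $\ell_1$-loss for recovering an $n_1\times n_2$ matrix of rank $r$ from corrupted Gaussian measurements. Once initialization is accounted for, the known guarantees need at least $nr^2$ measurements, where $n=n_1+n_2$, times a power of the condition number. We show that $nr$ measurements suffice up to logarithmic factors. With wide factors and geometrically diminishing step sizes, the SubGM reaches a prescribed accuracy in polynomially many iterations and retains it forever. Its initial point is small, may be random, and uses no spectral information. Any fixed fraction less than one of the measurements may be corrupted independently of the sensing matrices. A further fraction, which decays only logarithmically with the problem size, may be corrupted adversarially. After a single truncation to rank $r$, the SubGM converges linearly to the exact ground truth.
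\end{abstract}

\section{Introduction}

Many estimation tasks in imaging, learning, and signal processing ask for a low-rank matrix given a few linear measurements, some of which are grossly wrong. We model this by
\begin{equation}\label{eq:model}
y=\cA(\Xs)+s+o,\qquad \cA(X)=(\ip{A_1}{X},\dots,\ip{A_m}{X}),
\end{equation}
where $\Xs\in\R^{n_1\times n_2}$ has rank $r$ and condition number $\kappa=\sigma_1(\Xs)/\sigma_r(\Xs)$. We write $n=n_1+n_2$. The \emph{oblivious} outlier vector $s$ is independent of $\cA$ and has at most $pm$ nonzero entries. The \emph{adversarial} outlier vector $o$ has at most $qm$ nonzero entries, whose positions and values may depend on everything else. Neither vector is bounded in magnitude. A standard approach is to apply the subgradient method (SubGM) to
\begin{equation}\label{eq:f}
\min_{U\in\R^{n_1\times d},\,V\in\R^{n_2\times d}}F(UV^\T),\qquad F(X):=\frac1m\|y-\cA(X)\|_1 .
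\end{equation}

Li, Zhu, So, and Vidal \cite{LZSV} analyzed this problem with width $d=r$ and a balancing regularizer, along with its positive semidefinite (PSD) version. Their main theorem gives linear convergence to $\Xs$ from $m\gtrsim nr$ Gaussian measurements, provided that the initial point is already close to a solution. Finding such a point is the expensive part. Their spectral initialization, taken from \cite{LCZL}, needs $m\gtrsim\bar c^2nr^2$ up to logarithms and an outlier fraction $\lesssim1/(\bar c\sqrt r)$, where $\bar c=\|\Xs\|_F/(\sqrt r\sigma_r(\Xs))\in[1,\kappa]$. They observed that random initialization works in practice and left its analysis open.

\subsection{Our Goal and Main Results}

Our goal is to remove the need for an accurate initial point while keeping $m$ nearly linear in $r$. We do so by taking $d\ge n_1$. For $m<n_1n_2$, every global minimum of \eqref{eq:f} then fits all the outliers. Recovery must therefore be deduced from the trajectory of the method.

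\begin{thm}[informal; see Theorems \ref{thm:main} and \ref{thm:exact} for the formal statements]\label{thm:informal}
Let the $A_i$ have i.i.d.\ standard Gaussian entries, let $p<1$ and $R\ge\|\Xs\|_*$, and let $\eps>0$ be small. Suppose that
\begin{equation}\label{eq:sample}
m\gtrsim\frac{nr\log^4(n/\eps)}{(1-p)^2},\qquad q\sqrt{\log(6/q)}\lesssim\frac{1-p}{\sqrt{\log(n/\eps)}} .
\end{equation}
Apply the SubGM with geometrically diminishing step sizes to \eqref{eq:f}, from $V_0=0$ and a small Gaussian or orthogonal $U_0$ of width $d\gtrsim n_1$. With high probability, all iterates after a polynomial number of steps satisfy $\|U_kV_k^\T-\Xs\|_F\le\eps R$. If $\eps R\lesssim(1-p)^2\sigma_r(\Xs)$, then the rank-$r$ SubGM of \cite{LZSV}, started from the truncation of any such iterate, converges linearly to $\Xs$.
\end{thm}

When $R\lesssim r\sigma_1(\Xs)$, exact recovery thus follows from
\[
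m\gtrsim\frac{nr}{(1-p)^2}\,\log^4\frac{n\kappa}{1-p}
\]
measurements. For fixed $p$ this is optimal up to the logarithm, since $\Xs$ has $r(n-r)$ degrees of freedom. PSD ground truths are a special case. The table compares the guarantees for the SubGM that include initialization, omitting logarithmic factors.

\begin{center}\small
\begin{tabular}{lllll}
\hline
&Initial point&Width&Measurements&Outliers of arbitrary value\\
\hline
Li et al.\ \cite{LZSV}&spectral&$r$&$\bar c^2nr^2$&fraction $1/(\bar c\sqrt r)$\\
Ding et al.\ \cite{DJCQZ}&spectral&$d\ge r$&$\kappa^{12}nd^3$&fraction $1/(\kappa^3\sqrt d)$\\
Ma and Fattahi \cite{MF}&small, spectral&$d\ge r$&$\kappa^4nr^2/(1-p)^2$&random, any $p<1$\\
This paper&small, random&$d\gtrsim n_1$&$nr/(1-p)^2$&any $p<1$, plus $q$ as in \eqref{eq:sample}\\
\hline
\end{tabular}
\end{center}

The improvement has three costs. First, the global stage uses two wide factors, so random initialization at width $r$ remains open. Second, the adversarial fraction in \eqref{eq:sample} is below the fraction of almost $1/2$ that the local theorem of \cite{LZSV} tolerates. It exceeds the $1/(\bar c\sqrt r)$ in the table once $\bar c^2r$ is more than polylogarithmic. Third, for fixed $p$ our global stage takes $\widetilde O(nr/\eps^4)$ iterations, which is more than in \cite{MF}. A higher-order version of the step, covered by the same proof, removes the factor $n$.

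\subsection{Related Work}

The local theory of \cite{LZSV} builds on \cite{DDMP} and has been extended and accelerated in \cite{CCDDDD,TMC,DJL}. The closest global result is that of Ma and Fattahi \cite{MF}, who treat PSD matrices. They showed that small initialization prevents overfitting and that any fraction $p<1$ of random outliers can be tolerated. Their analysis, like that of \cite{DJCQZ}, needs an isometry constant of order at most $1/\sqrt r$, which is the source of the factor $r^2$. Our bound on $m$ saves a factor $\kappa^4r$ over theirs, up to logarithms. From arbitrary initial points, convergence to a critical point is proved in \cite{CLL}. Spurious local minima occur in the related robust phase retrieval problem \cite{WDJ}.

The quadratic dependence on $r$ also appears for least squares without outliers, in the analyses of gradient descent from small initialization \cite{LMZ,SS}. St\"oger and Zhu \cite{SZ} obtained $m\gtrsim\kappa^2nr$ with spectral initialization and exact rank, and listed the overparameterized small-initialization case as open. Stochastic gradient descent with injected label noise succeeds with $m\gtrsim nr$ clean measurements \cite{StSt}, but no iteration bound is given there. Convex programs that penalize the nuclear norm attain $m\gtrsim nr$ with outliers \cite{Th,DW}. Our result concerns the factored method, which has no such penalty.

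We borrow two ideas. One is the conservation of $U^\T U-V^\T V$ under gradient flow \cite{ACH,DHL}, together with the resulting closed equation for $UV^\T$ (see, e.g., \cite{VVPF}). The other is the Bregman divergence of the spectral hypentropy \cite{GHS}. Wu and Rebeschini \cite{WR} used this divergence to analyze mirror descent for matrix sensing, and related mirror descent to factored gradient descent when the $A_i$ commute. Our new observation is that the divergence still decreases without commutativity, at a logarithmic cost (Proposition \ref{prop:K}). We couple it with a second potential that controls the effective rank (Proposition \ref{prop:H}).

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius, and nuclear norms. The singular values of $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$, padded with zeros. The subdifferential of $|\cdot|$, applied entrywise, is $\Sign$. We set
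\[
\widetilde X=\begin{bmatrix}0&X\\X^\T&0\end{bmatrix},\qquad W=\begin{bmatrix}U\\V\end{bmatrix}.
\]
For the matrix $X$ under discussion, $\Delta=X-\Xs$ and $E=\|\Delta\|_F$. The symbols $\lesssim$ and $\gtrsim$ hide suitable universal constants, and $\widetilde O$ also hides logarithms.

\section{Problem Setup and Preliminaries}

The subgradients of $F$ at $X$ are the matrices $\frac1m\sum_iz_iA_i$ with $z\in\Sign(\cA(X)-y)$. Given an integer $j\ge1$, we consider the iteration
\begin{equation}\label{eq:iter}
W_{k+1}=\sum_{i=0}^j\frac{(-\mu_k\widetilde G_k)^i}{i!}\,W_k,\qquad G_k\in\partial F(X_k),\qquad X_k=U_kV_k^\T,
\end{equation}
with an arbitrary choice of $G_k$. The case $j=1$ is exactly the SubGM for \eqref{eq:f}:
\[
U_{k+1}=U_k-\mu_kG_kV_k,\qquad V_{k+1}=V_k-\mu_kG_k^\T U_k .
\]
Larger $j$ reuses $G_k$ and needs no further evaluation of $\cA$.

Up to Section \ref{sec:together}, we assume that $\|\Xs\|_*\le1$, and we fix $0<b\le1/n$ and an integer $L\ge\max\{100,4\log(1/b)\}$.

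\subsection{Imbalanced Factors}

To first order, \eqref{eq:iter} moves $X=UV^\T$ in the direction $-\cP(G_k)$, where
\[
\cP(Y):=UU^\T Y+YVV^\T .
\]
We compare this self-adjoint operator with one that depends only on $X$:
\[
\cP_0(Y):=(XX^\T+b^2I)^{1/2}\,Y+Y\,(X^\T X+b^2I)^{1/2}.
\]

\begin{lem}\label{lem:P}
Suppose that $d=n_1$ and
\begin{equation}\label{eq:B}
\|U^\T U-V^\T V-2bI\|\le b/3 .
\end{equation}
Then $\|W\|_F^2\le2\|X\|_*+3nb$. With respect to both the Frobenius and the nuclear norm, $\cP-\cP_0$ has norm at most $b/2$, and $\cP_0^{-1}$ has norm at most $1/(2b)$.
\end{lem}

\begin{proof}
Let $P=UU^\T$, $Q=VV^\T$, $B=U^\T U-V^\T V$, and $b_\pm=(1\pm\frac16)b$. Then $2b_-I\preceq B\preceq2b_+I$. Since $U$ is square, $P\succeq2b_-I$. The identities $XX^\T=P^2-UBU^\T$ and $X^\T X=Q^2+VBV^\T$ give
\[
P^2-2b_+P\preceq XX^\T\preceq P^2-2b_-P,\qquad Q^2+2b_-Q\preceq X^\T X\preceq Q^2+2b_+Q .
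\]
Completing squares and using operator monotonicity of the square root, we get
\begin{align*}
(XX^\T+b_-^2I)^{1/2}+b_-I&\preceq P\preceq(XX^\T+b_+^2I)^{1/2}+b_+I,\\
(X^\T X+b_+^2I)^{1/2}-b_+I&\preceq Q\preceq(X^\T X+b_-^2I)^{1/2}-b_-I .
\end{align*}
Taking traces gives the bound on $\|W\|_F^2$. These inequalities also yield
\[
\|P-bI-(XX^\T+b^2I)^{1/2}\|\le b/3,\qquad\|Q+bI-(X^\T X+b^2I)^{1/2}\|\le b/6 .
\]
As $\cP(Y)=(P-bI)Y+Y(Q+bI)$, the bound on $\cP-\cP_0$ follows. Finally, $\cP_0(Y)=C_1Y+YC_2$ with $C_1,C_2\succeq bI$. Hence $\cP_0^{-1}(Y)=\int_0^\infty e^{-tC_1}Ye^{-tC_2}\,dt$, which gives the last claim.
\end{proof}

\subsection{The Hypentropy Divergence}

Let $\phi(x)=x\arsinh(x/b)-\sqrt{x^2+b^2}+b$. This function is even and nonnegative, with $\phi(0)=0$, $\phi'(x)=\arsinh(x/b)$, and $\phi''(x)=(x^2+b^2)^{-1/2}$. Define
\[
h(X)=\sum_i\phi(\sigma_i(X))=\tfrac12\tr\phi(\widetilde X),\qquad D(X)=h(\Xs)-h(X)+\ip{\nabla h(X)}{\Delta}.
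\]
Then $\widetilde{\nabla h(X)}=\phi'(\widetilde X)$ and $\nabla D(X)=\nabla^2h(X)[\Delta]$. We use the Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}. It says that, in an eigenbasis of $\widetilde X$ with eigenvalues $x_1,\dots,x_n$, applying $\nabla^2h(X)$ to $Y$ multiplies the $(i,l)$ entry of $\widetilde Y$ by
\begin{equation}\label{eq:DK}
\frac{\phi'(x_i)-\phi'(x_l)}{x_i-x_l}\in\left[\frac1{\|X\|+b},\frac1b\right].
\end{equation}
The quotient is read as $\phi''(x_i)$ when $x_i=x_l$. In particular, $\|\nabla D(X)\|_F\le E/b$.

\begin{lem}\label{lem:D}
We have $D(0)\le L/2$. If $D=D(X)\le L$, then
\begin{gather}
E\le2D+2\sqrt D,\qquad\arsinh(\|X\|/b)\le L/2-1,\qquad\|X\|_*\le2L,\label{eq:D1}\\
D\le\sum_{i>r}\sigma_i(X)+3L\sqrt r\,E,\qquad\|\Delta\|_*\le D+nb+4L\sqrt r\,E .\label{eq:D2}
\end{gather}
\end{lem}

\begin{proof}
Matrices on the segment from $X$ to $\Xs$ have operator norm at most $1+E$. By \eqref{eq:DK}, $D\ge E^2/(2(2+E))$, which gives the bound on $E$. Hence $\|X\|\le5L$. On the operator-norm ball of radius $5L$,
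\[
\|\nabla h\|\le\arsinh(5L/b)\le\log(11L)+L/4\le L/2-1 .
\]
This proves the second bound in \eqref{eq:D1}, and also $D(0)=h(\Xs)\le L/2$.

Write $\sigma_i=\sigma_i(X)$, and put $\chi_i=\sigma_i\phi'(\sigma_i)-\phi(\sigma_i)=\sqrt{\sigma_i^2+b^2}-b\in[\sigma_i-b,\sigma_i]$. Then
\[
D=h(\Xs)+\sum_i\chi_i-\ip{\nabla h(X)}{\Xs}\ge\|X\|_*-nb-(L/2-1),
\]
so $\|X\|_*\le2L$.

Let $X_{[r]}$ be a best rank-$r$ approximation of $X$. Then $\|X_{[r]}-\Xs\|_F\le2E$, and so $\|X_{[r]}-\Xs\|_*\le3\sqrt rE$. We have
\[
D=\big(h(\Xs)-h(X_{[r]})\big)+\ip{\nabla h(X)}{X_{[r]}-\Xs}+\sum_{i>r}\chi_i ,
\]
and each of the first two terms is at most $\frac32L\sqrt rE$ in absolute value. Together with $\|\Delta\|_*\le3\sqrt rE+\sum_{i>r}\sigma_i$, this gives \eqref{eq:D2}.
\end{proof}

\section{Nonconvex Robust Low-Rank Matrix Recovery: Global Convergence}

We first show that subgradients of $F$ correlate with every nearly low-rank direction that makes a sufficiently acute angle with $\Delta$. We then check that the directions governing $D$ and the effective rank are of this kind.

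\subsection{Robust $\ell_1/\ell_2$-Restricted Isometry Property}

Let $\Omega$ be the support of $o$, and let $F_0(K)=\frac1m\|\cA(K)-s\|_1$.

\begin{defi}[robust $\ell_1/\ell_2$-RIP]\label{def:rip}
Let $\gamma\in(0,1]$, $\delta,\zeta\ge0$, and $\omega\in[0,0.1]$. The model \eqref{eq:model} has the robust $\ell_1/\ell_2$-RIP with these parameters if there is a function $\Phi$ on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(t)-\gamma t$ nondecreasing, such that for all $K\in\R^{n_1\times n_2}$,
\begin{align}
|F_0(K)-F_0(0)-\Phi(\|K\|_F)|&\le\delta\|K\|_F+\omega\|K\|_*,\label{eq:R1}\\
\tfrac1m\|[\cA(K)]_\Omega\|_1&\le\zeta\|K\|_F+\omega\|K\|_*,\label{eq:R2}\\
\tfrac1m\|\cA(K)\|_1&\le0.9\|K\|_F+\omega\|K\|_*.\label{eq:R3}
\end{align}
\end{defi}

By \eqref{eq:R3}, $F$ and $F_0$ are $1$-Lipschitz in the nuclear norm, so their subgradients have operator norm at most $1$.

\begin{prop}[Gaussian measurement operators]\label{prop:gauss}
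Let the $A_i$ have i.i.d.\ standard Gaussian entries, and let $p<1$ and $m\ge6400n$. With probability at least $1-(m+2)e^{-n}$, Definition \ref{def:rip} holds simultaneously for all $\Omega$ with $|\Omega|\le qm$, with
\[
\gamma=\sqrt{2/\pi}\,(1-p),\qquad\delta=0,\qquad\zeta=3q\sqrt{\log(6/q)},\qquad\omega=8\sqrt{n/m}.
\]
\end{prop}

The proof is in Appendix \ref{app}. When $q=0$, we read $\zeta$ as $0$.

The property also follows from the hypothesis of \cite{LZSV} at a larger rank. Take $s=0$ and $q=|\Omega|/m$. Suppose that $\frac1m\|\cA(K)\|_1$ and $\frac1{(1-q)m}\|[\cA(K)]_{\Omega^c}\|_1$ both lie within $(\sqrt{2/\pi}\pm\delta)\|K\|_F$ whenever $K$ has rank at most $r'$, where $r'\ge400$ and $\delta\le0.1$. Split the SVD of an arbitrary $K$ into consecutive blocks $K_1,K_2,\dots$ of $r'$ terms each. Then $\sum_{i\ge2}\|K_i\|_F\le\|K\|_*/\sqrt{r'}$. Applying the hypothesis to each block gives Definition \ref{def:rip} with $\gamma=\sqrt{2/\pi}$, $\Phi(t)=\gamma t$, $\zeta=q+2\delta$, and $\omega=2/\sqrt{r'}$.

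\begin{prop}[correlation with acute directions]\label{prop:angle}
Assume the robust $\ell_1/\ell_2$-RIP, and let $M\ge1$ satisfy $\delta M+\zeta\sqrt M\le\gamma/8$. Suppose that $E>0$ and
\begin{equation}\label{eq:acute}
\ip K\Delta\ge E^2,\qquad\|K\|_F^2\le M\ip K\Delta .
\end{equation}
Then, for every $X'$ and every $G\in\partial F(X')$,
\[
\ip GK\ge\frac\gamma4E-\omega\big(2M\|\Delta\|_*+3\|K\|_*\big)-2M\|X-X'\|_* .
\]
\end{prop}

\begin{proof}
Let $a=\ip K\Delta/E$, so that $a\ge E$. By \eqref{eq:acute}, $\|K\|_F\le\sqrt M\,a$ and $\|\Delta-K/M\|_F^2\le E^2-aE/M$. Hence $\|\Delta-K/M\|_F\le E-a/(2M)$, and \eqref{eq:R1} gives
\[
F_0(\Delta)-F_0(\Delta-K/M)\ge\frac{\gamma a}{2M}-2\delta a-\omega\Big(2\|\Delta\|_*+\frac{\|K\|_*}M\Big).
\]
By changing the signs that define $G$ on $\Omega$ only, we obtain some $G'\in\partial F_0(X'-\Xs)$. The subgradient inequality and the Lipschitz property of $F_0$ give
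\[
\ip{G'}K/M\ge F_0(\Delta)-F_0(\Delta-K/M)-2\|X-X'\|_* .
\]
By \eqref{eq:R2}, $|\ip{G-G'}K|\le2\zeta\sqrt M\,a+2\omega\|K\|_*$. When these bounds are combined, the coefficient of $a$ is $\gamma/2-2\delta M-2\zeta\sqrt M\ge\gamma/4$.
\end{proof}

\subsection{Descent of the Divergence}

When $X$ moves in the direction $-\cP(G)$, the divergence changes at the rate $-\ip G{\cP(\nabla D(X))}$. For mirror descent, the second argument would be a multiple of $\Delta$. The next result shows that the factorization distorts it by a factor of order at most $L$, whatever the rank and condition number.

\begin{prop}[direction governing the divergence]\label{prop:K}
Suppose that $d=n_1$, that \eqref{eq:B} holds, and that $D(X)\le L$. Then $K=\cP(\nabla D(X))$ satisfies
\[
\ip K\Delta\ge\tfrac32E^2,\qquad\|K\|_F^2\le3L\ip K\Delta,\qquad\|K\|_*\le3L\|\Delta\|_* .
\]
\end{prop}

\begin{proof}
We first treat $K_0=\cP_0(\nabla D(X))$. Write the eigenvalues of $\widetilde X$ as $x_i=b\sinh\theta_i$. By \eqref{eq:D1}, $|\theta_i|\le\Theta:=L/2-1$. In an eigenbasis of $\widetilde X$, applying $\cP_0$ to $Y$ multiplies the $(i,l)$ entry of $\widetilde Y$ by $b(\cosh\theta_i+\cosh\theta_l)$. By \eqref{eq:DK}, $\widetilde K_0$ is therefore obtained from $\widetilde\Delta$ by entrywise multiplication with
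\[
(\theta_i-\theta_l)\frac{\cosh\theta_i+\cosh\theta_l}{\sinh\theta_i-\sinh\theta_l}=\psi(\theta_i-\theta_l),\qquad\psi(u):=u\coth(u/2),\quad\psi(0):=2 .
\]
Since $2\le\psi(u)\le2+|u|$, these multipliers lie in $[2,L]$. Consequently,
\begin{equation}\label{eq:K0}
\ip{K_0}\Delta\ge2E^2,\qquad\|K_0\|_F^2\le L\ip{K_0}\Delta .
\end{equation}

To bound the nuclear norm, we use the partial fraction expansion of $\coth$:
\[
\psi(u)-2=4\sum_{\nu\ge1}\frac{u^2}{u^2+4\pi^2\nu^2}=\int_0^\infty(1-\cos ux)\,w(x)\,dx,\qquad w(x)=8\pi\sum_{\nu\ge1}\nu e^{-2\pi\nu x}.
\]
Regard $\xi_i(x)=(\cos\theta_ix-1,\ \sin\theta_ix)/\sqrt2$ as an element of $L^2(w\,dx;\R^2)$. Then $\|\xi_i\|^2=\psi(\theta_i)-2\le\Theta$, and
\[
\psi(\theta_i-\theta_l)=2+\|\xi_i\|^2+\|\xi_l\|^2-2\ip{\xi_i}{\xi_l}.
\]
The second and third terms act by row and column scaling, so each multiplies the nuclear norm by at most $\Theta$. The same holds for the multiplier $\ip{\xi_i}{\xi_l}$. Indeed, it sends $uv^\T$, with $u,v$ unit vectors, to the matrix $(\ip{u_i\xi_i}{v_l\xi_l})_{i,l}$, which is a product of two matrices of Frobenius norm at most $\sqrt\Theta$. Therefore $\|K_0\|_*\le(2+4\Theta)\|\Delta\|_*\le2L\|\Delta\|_*$.

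Now $K-K_0=(\cP-\cP_0)(\nabla D(X))=(\cP-\cP_0)\cP_0^{-1}(K_0)$. Lemma \ref{lem:P} gives
\[
\|K-K_0\|_F\le E/2,\qquad\|K\|_F\le\tfrac54\|K_0\|_F,\qquad\|K\|_*\le\tfrac54\|K_0\|_* .
\]
By \eqref{eq:K0}, $\ip K\Delta\ge\frac34\ip{K_0}\Delta\ge\frac32E^2$ and $\|K\|_F^2\le\frac{25}{12}L\ip K\Delta$. The three claims follow.
\end{proof}

\subsection{Control of the Effective Rank}

Proposition \ref{prop:angle} is useful only while $\Delta$ is nearly of low rank. To track this, set
\[
\bar r=400rL,\qquad b_1=50\sqrt L\,b,\qquad S(X)=\sum_{i\le\bar r}\log\Big(1+\frac{\sigma_i(X)}{b_1}\Big).
\]
Then $\sigma_{\bar r}(X)\le b_1\exp(S(X)/\bar r)$. Given an SVD $X=\sum_i\sigma_iu_iv_i^\T$ with $\min\{n_1,n_2\}$ terms, the role of the gradient of $S$ is played by
\begin{equation}\label{eq:J}
J=\sum_{i\le\min\{\bar r,n_1,n_2\}}\frac{u_iv_i^\T}{\sigma_i+b_1}.
\end{equation}

\begin{prop}[direction governing the effective rank]\label{prop:H}
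Suppose that $d=n_1$ and that \eqref{eq:B} holds. Then $H=\cP(J)$ satisfies
\[
\ip H\Delta\ge-3\sqrt r\,E,\qquad\|H\|_F\le3\sqrt{\bar r},\qquad\|H\|_*\le3\bar r .
\]
\end{prop}

\begin{proof}
With $i$ ranging as in \eqref{eq:J}, let $w_i=\sigma_i/(\sigma_i+b_1)$ and $H_0=2\sum_iw_iu_iv_i^\T$. Since $\cP_0(u_iv_i^\T)=2\sqrt{\sigma_i^2+b^2}\,u_iv_i^\T$, Lemma \ref{lem:P} gives
\[
\|H-H_0\|_F\le\tfrac52b\|J\|_F\le\sqrt r,\qquad\|H-H_0\|_*\le\tfrac52b\|J\|_*\le\bar r .
\]
The two norm bounds follow. The weights $w_i\in[0,1]$ are nonincreasing. Von Neumann's trace inequality and Mirsky's inequality $\sum_i(\sigma_i-\sigma_i(\Xs))^2\le E^2$ thus give
\[
\ip{H_0}\Delta\ge2\sum_iw_i\big(\sigma_i-\sigma_i(\Xs)\big)\ge-2\sum_{i\le r}|\sigma_i-\sigma_i(\Xs)|\ge-2\sqrt r\,E .
\]
Adding $\ip{H-H_0}\Delta\ge-\sqrt rE$ completes the proof.
\end{proof}

The first bound involves $r$ rather than $\bar r$. This will let the decrease of $\log D$ pay for the growth of $S$.

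\subsection{Putting Everything Together}\label{sec:together}

\begin{thm}[global convergence]\label{thm:main}
There is a universal constant $c>0$ for which the following holds. Let $R\ge\|\Xs\|_*$, $j\ge1$, and $0<\eps\le c/\log^2n$. Set $b=\eps^4/n$ and $L=\lceil4\log(1/b)\rceil$. Suppose that the robust $\ell_1/\ell_2$-RIP holds with
\begin{equation}\label{eq:hyp}
\delta L+\zeta\sqrt L+\omega L^2\sqrt r\le c\gamma .
\end{equation}
Put $\vartheta=\gamma/(L\sqrt r)$ and $T=300\log(1/\eps)/\vartheta$. Run \eqref{eq:iter} with any width $d\ge n_1$, from an initial point satisfying
\begin{equation}\label{eq:init}
V_0=0,\qquad\|U_0U_0^\T-2bRI\|\le bR/6,
\end{equation}
and with step sizes
\[
\mu_k=\rho^k\mu_0,\qquad0<\mu_0\le\frac{c\,\vartheta\,\eps^4}{L^2n^{1/j}},\qquad\rho=1-\frac{\mu_0}{2T}.
\]
Then
\[
\|U_kV_k^\T-\Xs\|_F\le\eps R\qquad\text{for all }k\ge N:=\lceil2T/\mu_0\rceil .
\]
For the largest admissible $\mu_0$, we have $N\lesssim n^{1/j}rL^5/(\gamma^2\eps^4)$.
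\end{thm}

\begin{proof}
Divide $\Xs,s,o$ by $R$ and the factors by $\sqrt R$. This changes neither the $G_k$ nor the RIP parameters, so we may assume $R=1$. Write $U_0=(U_0U_0^\T)^{1/2}O$ with $OO^\T=I$. Removing the right factor $O$ from every $W_k$ does not change $X_k$. We may therefore assume that $d=n_1$ and that $U_0$ is symmetric.

Below, $C$ denotes universal constants that do not depend on $c$. As $c\to0$, we have $L\to\infty$ and $L\sqrt\eps\to0$, uniformly in $n$ and $\eps$. So we may assume that $L\ge100$ and $32L\sqrt\eps\le1$. Put $D_*=L\eps^3$. The hypotheses imply
\begin{equation}\label{eq:small}
\omega L\le c\vartheta,\qquad nb\le D_*,\qquad L^2\mu_0\le c\vartheta D_*,\qquad L^2\mu_0^j\le c\vartheta b .
\end{equation}

\emph{Step 1: Interpolation.}
Let $t_k=\sum_{i<k}\mu_i=2T(1-\rho^k)$. Then $t_k\uparrow2T$ and $t_N\ge T$. For $t=t_k+\tau\in[t_k,t_{k+1}]$, define
\[
W(t)=\sum_{i=0}^j\frac{(-\tau\widetilde G_k)^i}{i!}\,W_k .
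\]
This is a continuous, piecewise polynomial path through the iterates. We regard $X=UV^\T$, $B=U^\T U-V^\T V$, $D$, $S$, and $E$ as functions of $t$.

Let $\bar t$ be the supremum of those $t<2T$ for which $D\le L$ and \eqref{eq:B} hold on $[0,t]$. Both hold strictly at $t=0$, so $\bar t>0$. On $[0,\bar t)$, Lemmas \ref{lem:P} and \ref{lem:D} give $\|W\|_F^2\le5L$. Since $\|G_k\|\le1$, on the $k$-th piece we have
\[
\dot W=-\widetilde G_kW+Z,\qquad Z=\widetilde G_k(-\tau\widetilde G_k)^jW_k/j!,\qquad\|Z\|_F\le\sqrt{5L}\,\mu_0^j .
\]
The term $-\widetilde G_kW$ contributes $-\cP(G_k)$ to $\dot X$ and nothing to $\dot B$. Hence
\begin{equation}\label{eq:path}
\dot X=-\cP(G_k)+Z',\qquad\|Z'\|_*\le5L\mu_0^j,\qquad\|\dot B\|\le10L\mu_0^j .
\end{equation}
As $\|\cP(G_k)\|_*\le\|W\|_F^2\le5L$, we get $\|X(t)-X_k\|_*\le10L\mu_0$. Moreover, \eqref{eq:small} and $\log(1/\eps)\le L$ give
\[
\|B-2bI\|\le b/6+20TL\mu_0^j\le b/6+Ccb\le b/4 .
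\]
So \eqref{eq:B} never becomes tight, and $\bar t<2T$ is possible only if $D(\bar t)=L$.

A real-analytic matrix function on a compact interval has an SVD with analytic factors, if the diagonal entries may be signed and unordered \cite{BBMN}. The signs and the order are locally constant outside a finite set. Thus, for all but finitely many $t$ in each piece, a suitable SVD of $X(t)$ satisfies $\dot\sigma_i=u_i^\T\dot Xv_i$, and hence $\dot S=\ip J{\dot X}$. The differential inequalities below are asserted at these times. This suffices for integration, since $D$ and $S$ are continuous.

\emph{Step 2: A drift inequality.}
We claim that on $[0,\bar t)$, for every $\eta\in[0,E/(6\sqrt r)]$,
\begin{equation}\label{eq:drift}
\dot D+\eta\dot S\le-\frac\gamma8E+Cc\,\vartheta\,(D+D_*).
\end{equation}
If $E=0$, then $\eta=0$ and $\nabla D=0$, so the claim holds. Otherwise, let $K'=K+\eta H$, with $K$ and $H$ from Propositions \ref{prop:K} and \ref{prop:H}. Those propositions give
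\begin{gather*}
\ip{K'}\Delta\ge\ip K\Delta-\tfrac12E^2\ge\tfrac23\ip K\Delta\ge E^2,\\
\|K'\|_F^2\le6L\ip K\Delta+200LE^2\le225L\ip{K'}\Delta,\\
\|K'\|_*\le3L\|\Delta\|_*+200L\sqrt r\,E .
\end{gather*}
By \eqref{eq:hyp}, Proposition \ref{prop:angle} applies to $K'$ with $M=225L$ and $X'=X_k$. Using \eqref{eq:D2} to bound $\|\Delta\|_*$, and then \eqref{eq:small}, we obtain
\begin{align*}
\ip{G_k}{K'}&\ge\frac\gamma4E-C\omega L\big(D+nb+L\sqrt r\,E\big)-CL^2\mu_0\\
&\ge\Big(\frac14-Cc\Big)\gamma E-Cc\,\vartheta(D+D_*).
\end{align*}
By \eqref{eq:path},
\[
\dot D+\eta\dot S=-\ip{G_k}{K'}+\ip{\nabla D+\eta J}{Z'} .
\]
Since $\|\nabla D+\eta J\|\le2E/b$, the last term is at most $10L\mu_0^jE/b\le c\gamma E$. This proves \eqref{eq:drift} for small $c$.

\emph{Step 3: The divergence reaches $D_*$ by time $T$.}
If $D(0)\le D_*$, set $t_*=0$. Otherwise, let $[0,t_*)$ be the largest subinterval of $[0,\bar t)$ starting at $0$ on which
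\begin{equation}\label{eq:boot}
D>D_*\qquad\text{and}\qquad n\,\sigma_{\bar r}(X)<D_*/2 .
\end{equation}
Since $\sum_{i>r}\sigma_i(X)^2\le E^2$ and $\sqrt{\bar r}\le2L\sqrt r$, on this interval
\[
\sum_{i>r}\sigma_i(X)\le\sqrt{\bar r}\,E+n\,\sigma_{\bar r}(X)\le2L\sqrt r\,E+D/2 .
\]
Then \eqref{eq:D2} gives $D\le10L\sqrt r\,E$. So the right-hand side of \eqref{eq:drift} is at most $-\vartheta D/80+2Cc\vartheta D\le-\vartheta D/100$.

Taking $\eta=0$ yields $D(t)\le\frac L2\exp(-\vartheta t/100)$. Hence $t_*\le T$ and $D(t_*)\le L/2$. By Step 1, it follows that $t_*<\bar t$.

The value $\eta=D/(60rL)$ is also admissible. It shows that $\log D+S/(60rL)$ is nonincreasing on $[0,t_*)$. Since $S(0)=0$,
\[
S(t_*)\le60rL\log(L/D_*)=180rL\log(1/\eps)\le\tfrac12\bar r\log(1/\eps).
\]
Therefore
\[
n\,\sigma_{\bar r}(X(t_*))\le nb_1\eps^{-1/2}=50\sqrt L\,\eps^{7/2}\le D_*/4 .
\]
The second condition in \eqref{eq:boot} thus holds strictly at $t_*$, so the first must fail there. In both cases, we have found $t_*\le T$ with $t_*<\bar t$ and $D(t_*)\le D_*$.

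\emph{Step 4: The divergence stays small.}
On $[t_*,\bar t)$, inequality \eqref{eq:drift} with $\eta=0$ gives $\dot D\le Cc\vartheta(D+D_*)$. Hence, for small $c$,
\[
D\le2D_*\exp(2Cc\vartheta T)=2L\eps^{3-600Cc}\le2L\eps^{5/2}\le\eps^2/16 .
\]
So $D$ never reaches $L$, and $\bar t=2T$. By \eqref{eq:D1}, $E\le\eps$ on $[T,2T)$. This interval contains $t_k$ for every $k\ge N$.
\end{proof}

\subsection{Initializing the SubGM}

Condition \eqref{eq:init} holds with $d=n_1$ if $U_0$ is $\sqrt{2bR}$ times any orthogonal matrix. It also holds with probability at least $1-2e^{-d/5000}$ if $d\ge2500n_1$ and $U_0$ has i.i.d.\ $\mathcal N(0,2bR/d)$ entries. Indeed, the singular values of a standard Gaussian $n_1\times d$ matrix lie within $\sqrt d\pm(\sqrt{n_1}+t)$ with probability at least $1-2e^{-t^2/2}$ \cite[Corollary 5.35]{Ve}, and we take $t=\sqrt d/50$.

For Gaussian measurements, Proposition \ref{prop:gauss} shows that \eqref{eq:sample} implies \eqref{eq:hyp} with probability at least $1-(m+2)e^{-n}$. This proves the first assertion of Theorem \ref{thm:informal}, uniformly over $\Xs$ and $o$.

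\section{Nonconvex Robust Low-Rank Matrix Recovery: Exact Recovery}

To remove the remaining error, we pass to the width-$r$ objective of \cite{LZSV},
\[
g(W)=F(UV^\T)+\tfrac\gamma4\|U^\T U-V^\T V\|_F,\qquad W\in\R^{n\times r}.
\]
If $\Xi_1\Sigma\Xi_2^\T$ is a rank-$r$ SVD, we call $U=\Xi_1\Sigma^{1/2}$ and $V=\Xi_2\Sigma^{1/2}$ its balanced factors. Let $W^\star$ stack the balanced factors of $\Xs$, and let $\cW=\{W^\star O:O\in\R^{r\times r},\ O^\T O=I\}$. We use two published inequalities, valid for all $W\in\R^{n\times r}$:
\begin{equation}\label{eq:cited}
2\|UV^\T-\Xs\|_F+\|U^\T U-V^\T V\|_F\ge\|WW^\T-W^\star W^{\star\T}\|_F\ge\sqrt{\sigma_r(\Xs)}\,\dist(W,\cW).
\end{equation}
The first is shown in the proof of \cite[Proposition 5]{LZSV}. The second is a weakening of \cite[Lemma 5.4]{TBSSR}, since $\sigma_r^2(W^\star)=2\sigma_r(\Xs)$.

\begin{thm}[exact recovery at a linear rate]\label{thm:exact}
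In the setting of Theorem \ref{thm:main}, suppose also that $\eps R\le\gamma^2\sigma_r(\Xs)/64$. Let $\widehat W_0$ stack the balanced factors of a best rank-$r$ approximation $\widehat X$ of $X_N$, or of any later iterate. Apply the SubGM to $g$ from $\widehat W_0$, with step sizes
\[
\hat\mu_k=(1-\hat\rho^2)\hat\rho^k,\qquad\hat\rho=\sqrt{1-\gamma^2/(1024\kappa)} .
\]
Then $\dist(\widehat W_k,\cW)\le\frac\gamma8\sqrt{\sigma_r(\Xs)}\,\hat\rho^k$ for all $k\ge0$.
\end{thm}

\begin{proof}
This is the local argument of \cite{DDMP,LZSV}, which we verify for the model \eqref{eq:model}. Put $\alpha=\frac\gamma4\sqrt{\sigma_r(\Xs)}$ and $\Gamma=4\sqrt{\sigma_1(\Xs)}$, so that $1-\hat\rho^2=\alpha^2/(4\Gamma^2)$.

\emph{Sharpness.} The quantities $F(X)-F(\Xs)$ and $F_0(\Delta)-F_0(0)$ differ by at most $\frac2m\|[\cA(\Delta)]_\Omega\|_1$. For $X$ of rank at most $r$, \eqref{eq:R1}, \eqref{eq:R2}, and \eqref{eq:hyp} therefore give
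\[
F(X)-F(\Xs)\ge\big(\gamma-\delta-2\zeta-3\omega\sqrt{2r}\big)E\ge\tfrac\gamma2E .
\]
By \eqref{eq:cited}, $g(W)-g(W^\star)\ge\alpha\dist(W,\cW)$. Next, \eqref{eq:R3} and \eqref{eq:hyp} give
\begin{equation}\label{eq:lip}
\tfrac1m\|\cA(K)\|_1\le\|K\|_F\qquad\text{for all $K$ of rank at most $2r$}.
\end{equation}
Hence $g(\widehat W_0)-g(W^\star)\le\|\widehat X-\Xs\|_F\le2\eps R\le\alpha^2/2$, and so $\dist(\widehat W_0,\cW)\le\alpha/2$.

\emph{Weak convexity and subgradient bound.} Every subgradient of $g$ at $W$ has the form
\[
Y=\widetilde GW+\frac\gamma4\begin{bmatrix}U\\-V\end{bmatrix}(\Lambda+\Lambda^\T),
\]
where $G\in\partial F(UV^\T)$ and $\Lambda$ is a subgradient of $\|\cdot\|_F$ at $U^\T U-V^\T V$. Apply the subgradient inequalities of $F$ and $\|\cdot\|_F$, and bound the quadratic remainders using $\|G\|\le1$ and $\|\Lambda\|_F\le1$. This gives
\[
g(W')\ge g(W)+\ip Y{W'-W}-\|W'-W\|_F^2\qquad\text{for all }W'.
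\]
By \eqref{eq:lip}, $\|GV\|_F\le\|V\|$ and $\|G^\T U\|_F\le\|U\|$, so $\|Y\|_F\le2\|W\|$. In particular, $\|Y\|_F\le\Gamma$ when $\dist(W,\cW)\le\alpha/2$.

\emph{Induction.} Let $\beta_k=\alpha\hat\rho^k/2$, so that $\hat\mu_k=\alpha\beta_k/(2\Gamma^2)$. Suppose that $x=\dist(\widehat W_k,\cW)\le\beta_k$. Taking $W'$ to be a point of $\cW$ nearest to $\widehat W_k$, we get
\[
\dist^2(\widehat W_{k+1},\cW)\le x^2-2\hat\mu_k(\alpha x-x^2)+\hat\mu_k^2\Gamma^2\le x^2-\hat\mu_k\alpha x+\hat\mu_k^2\Gamma^2 .
\]
The right-hand side is convex in $x$. It equals $\hat\rho^2\beta_k^2$ at $x=\beta_k$, and $(1-\hat\rho^2)\beta_k^2\le\hat\rho^2\beta_k^2$ at $x=0$. Hence $\dist(\widehat W_{k+1},\cW)\le\beta_{k+1}$.
\end{proof}

Both conditions on $\eps$ hold when $\eps$ is a small constant multiple of $\gamma^2\sigma_r(\Xs)/(R\log^2n)$. If $R\lesssim r\sigma_1(\Xs)$, then $L\lesssim\log(n\kappa/\gamma)$. This gives the sample size stated after Theorem \ref{thm:informal}.

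\section{Conclusion}

From a small initial point that carries no information about the singular vectors of $\Xs$, the factored SubGM recovers a rank-$r$ matrix from $\widetilde O(nr)$ corrupted measurements. The condition number enters the sample size only through a logarithm, and one truncation makes the recovery exact.

Two questions remain open. The first is whether the global stage works with width $\widetilde O(r)$, or with the single factor $UU^\T$. Our proof uses the lower bound on $UU^\T$ that a wide, imbalanced pair of factors provides. The second is whether the logarithms can be removed, which would in particular allow a constant adversarial fraction.

\appendix
\section{Proof of Proposition \ref{prop:gauss}}\label{app}

\subsection{Preliminaries}

We condition on $s$ and use three standard facts.
\begin{enumerate}
\item A standard Gaussian $n_1\times n_2$ matrix has expected operator norm at most $\sqrt{n_1}+\sqrt{n_2}\le\sqrt{2n}$ \cite[Theorem 5.32]{Ve}.
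\item An $a$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $at$ with probability at most $e^{-t^2/2}$ \cite[Proposition 5.34]{Ve}.
\item If the $\ell_i$ are $1$-Lipschitz with $\ell_i(0)=0$, then symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\[
\mathbb E\sup_{\|K\|_*\le1}\Big|\sum_i\big(\ell_i(\ip{A_i}K)-\mathbb E\,\ell_i(\ip{A_i}K)\big)\Big|\le4\,\mathbb E\Big\|\sum_iA_i\Big\| .
\]
Here the Rademacher signs have been absorbed into the symmetric law of the $A_i$.
\end{enumerate}

\subsection{Oblivious Outliers}

For $u\in[0,\infty)$, let $\ell_{i,u}(z)=|z-us_i|-u|s_i|$, and let $\ell_{i,\infty}$ be the pointwise limit. These functions are $1$-Lipschitz in $z$, vanish at $z=0$, and are nonincreasing in $u$. Put $\Psi_u(K)=\frac1m\sum_i\ell_{i,u}(\ip{A_i}K)$. For a standard Gaussian $\xi$ and $t>0$, we have $\frac d{dt}\mathbb E|t\xi-a|=\sqrt{2/\pi}\,e^{-a^2/(2t^2)}$. Hence $\mathbb E\Psi_u(K)=\Phi_u(\|K\|_F)$, where
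\[
\Phi_u(t)=\sqrt{\frac2\pi}\int_0^t\frac1m\sum_i\exp\Big(-\frac{u^2s_i^2}{2v^2}\Big)\,dv ,
\]
with the limit taken when $u=\infty$. At least $(1-p)m$ of the $s_i$ vanish, so $\Phi:=\Phi_1$ has slope at least $\gamma$.

The map $u\mapsto\Phi_u(1)$ is continuous and nonincreasing on $[0,\infty]$, with values in $[0,1]$. Choose $0=u_0\le\dots\le u_m=\infty$ such that $\Phi_{u_l}(1)-\Phi_{u_{l+1}}(1)\le1/m$. The integrand is monotone in $u$, so $\Phi_{u_l}(t)-\Phi_{u_{l+1}}(t)\le1/m$ for all $t\le1$.

For each $l$, the variable $\sup_{\|K\|_*\le1}|\Psi_{u_l}(K)-\Phi_{u_l}(\|K\|_F)|$ has mean at most $4\sqrt{2n/m}$. It is also $m^{-1/2}$-Lipschitz in $(A_1,\dots,A_m)$. With probability at least $1-(m+1)e^{-n}$, all these variables are therefore at most $5\sqrt{2n/m}$. By monotonicity in $u$, on this event
\[
|\Psi_u(K)-\Phi_u(\|K\|_F)|\le5\sqrt{2n/m}+1/m\le\omega\qquad\text{for all }u\text{ and all }\|K\|_*\le1 .
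\]
For $K\ne0$ and $a=\|K\|_*$, we have $F_0(K)-F_0(0)=a\Psi_{1/a}(K/a)$ and $\Phi(\|K\|_F)=a\Phi_{1/a}(\|K\|_F/a)$. This proves \eqref{eq:R1} with $\delta=0$. The case $u=0$ proves \eqref{eq:R3}.

\subsection{Adversarial Outliers}

We may assume $q>0$. Let
\[
\beta=\sqrt{2qm\log(6/q)}+\sqrt{2n},\qquad\mathcal K=\{K:\beta\|K\|_F\le1,\ \sqrt{2n}\,\|K\|_*\le1\}.
\]
For a standard Gaussian matrix $A$, the variable $\sup_{K\in\mathcal K}\ip AK$ has mean at most $1$ and is $\beta^{-1}$-Lipschitz. It exceeds $2$ with probability at most $e^{-\beta^2/2}\le(6/q)^{-qm}e^{-n}$.

At most $(6/q)^{qm}$ vectors $z\in\{0,\pm1\}^m$ have at most $qm$ nonzero entries. For each of them, $\frac1m\sum_iz_iA_i$ is a standard Gaussian matrix times a scalar of size at most $\sqrt{q/m}$. By a union bound, with probability at least $1-e^{-n}$, all $K$ and all $\Omega$ with $|\Omega|\le qm$ satisfy
\[
\frac1m\|[\cA(K)]_\Omega\|_1\le2\sqrt{\frac qm}\max\big\{\beta\|K\|_F,\ \sqrt{2n}\,\|K\|_*\big\}\le3q\sqrt{\log(6/q)}\,\|K\|_F+\omega\|K\|_* .
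\]
This is \eqref{eq:R2}. Adding the two failure probabilities completes the proof. \qed

\end{document}
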